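\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\title[Degree sequences of bipartite graphs and digraphs]{The number of degree sequences of bipartite graphs and of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\begin{abstract}
A pair of integer partitions is bigraphic if it lists the degrees on the two sides of a simple bipartite graph. We give an exact formula for the generating function of bigraphic pairs on $m+n$ vertices, and find their asymptotic number whenever $m,n\to\infty$, at arbitrary relative rates. For $m=n$ this number is $(\kappa+o(1))16^n/n^3$, where $\kappa=0.1643\ldots$ is explicit. We also prove that digraphs on $n$ vertices have $(e^{-1/2}+o(1))\,n^{2n-2}/n!$ distinct degree sequences. These are the bipartite and directed counterparts of recent results for graphs and tournaments. The first count comes from the persistence of an integrated random walk, and the second from weighted spanning forests.
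\end{abstract}

\maketitle

\section{Introduction}

A pair $(\alpha,\beta)$ of weakly decreasing integer sequences, of lengths $m$ and $n$, is called \emph{bigraphic} if some simple bipartite graph has degrees $\alpha$ on its left side and $\beta$ on its right side. Equivalently, $\alpha$ and $\beta$ are the row and column sums of an $m\times n$ matrix of zeros and ones. The \emph{degree sequence of a digraph} is the multiset of the pairs (out-degree, in-degree) of its vertices. Our digraphs have no loops or repeated arcs, but two vertices may be joined in both directions.

Four classical theorems describe which degrees can occur: that of Landau~\cite{Landau} for tournaments, of Erd\H{o}s and Gallai~\cite{EG} for graphs, of Gale and Ryser~\cite{Gale,Ryser} for bipartite graphs, and of Fulkerson~\cite{Fulkerson} for digraphs. To state the third, write $\lambda\preceq\mu$ if the weakly decreasing sequences $\lambda$ and $\mu$ have the same sum and $\lambda_1+\dots+\lambda_i\le\mu_1+\dots+\mu_i$ for every $i$. Let $\beta'$ be the partition conjugate to $\beta$.

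\begin{lemma}[Gale--Ryser~\cite{Gale,Ryser}]\label{lem:GR}
A pair of partitions $(\alpha,\beta)$ is bigraphic if and only if $\alpha\preceq\beta'$.
\end{lemma}

Counting the sequences that pass these tests took much longer than finding the tests. For tournaments the question goes back to Erd\H{o}s and Moser (see~\cite{Moon}). The order of growth $4^n/n^{5/2}$ was established by Winston and Kleitman~\cite{WK} and Kim and Pittel~\cite{KP}. In 2023 Kolesnik~\cite{Kolesnik} obtained the constant, using an exact formula of Claesson, Dukes, Frankl\'in and Stef\'ansson~\cite{CDFS}. For graphs, bounds of Burns~\cite{Burns} were followed by the asymptotic formula $C4^n/n^{3/4}$ of Balister, Donderwinkel, Groenland, Johnston and Scott~\cite{BDGJS}. Bassan, Donderwinkel and Kolesnik~\cite{BDK} then expressed its constant in terms of plane trees.

This paper treats the two remaining classes. Let $B(m,n)$ be the number of bigraphic pairs of lengths $m$ and $n$, with $B(m,0)=B(0,n)=1$. Let $D(n)$ be the number of degree sequences of digraphs on $n$ vertices. The values $B(n,n)=2,7,34,221,\dots$ have been tabulated for small $n$~\cite[A029894]{OEIS}, and they arise when one asks how many bipartite degree sequences are covered by a theorem on rapid mixing~\cite{EMT}. As far as we know, the order of growth of neither $B(n,n)$ nor $D(n)$ has been determined before. Our first result is an asymptotic formula for $B(m,n)$ with no restriction on the ratio $m/n$.

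\begin{theorem}\label{thm:bip}
For $0<\rho<1$ the sum $K(\rho):=\sum_{a,b\ge0}B(a,b)\rho^{2a}(1-\rho)^{2b}$ is finite, and
\[
B(m,n)=(1+o(1))\,K\!\left(\frac{m}{m+n}\right)\frac{1}{(m+n)^2}\binom{m+n}{m}^2
\qquad\text{as }\min\{m,n\}\to\infty\,.
\]
In particular $B(n,n)\sim\kappa\,16^n/n^3$, where, with $\varphi$ denoting Euler's totient function,
\[
\kappa=\frac1{4\pi}\exp\Bigg(\sum_{L\ge1}\frac{1}{L^24^L}\sum_{d\mid L}\varphi(d)\binom{2L/d}{L/d}\Bigg)=0.1643\ldots\,.
\]
\end{theorem}

The main step is an exact formula, which also evaluates $K(\rho)$ for every $\rho$. For non-negative integers $a$ and $b$, not both zero, put
\[
c(a,b):=\frac{1}{(a+b)^2}\sum_{d\mid\gcd(a,b)}\varphi(d)\binom{(a+b)/d}{a/d}^2 .
\]

\begin{theorem}\label{thm:exact}
As formal power series,
\[
\sum_{m,n\ge0}B(m,n)\,x^my^n=\exp\Bigg(\sum_{(a,b)\ne(0,0)}c(a,b)\,x^ay^b\Bigg).
\]
\end{theorem}

To prove this we rewrite Lemma~\ref{lem:GR} as the condition that the integral of a lazy random walk bridge stays non-negative and ends at zero. Persistence problems of this type were introduced by Sina\u{\i}~\cite{Sinai}, and a reduction of this kind is the starting point of~\cite{BDGJS}. We then count the bridges by cyclic rotation. That step adapts the arguments of~\cite{CDFS,BDK} and, most closely, the formula of Donderwinkel and Kolesnik~\cite{DK} for the integral of simple random walk. The passage to Theorem~\ref{thm:bip} is a two-variable, uniform version of the ``one big jump'' principle of~\cite{CNW,EH}, which we prove directly.

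Digraphs behave differently. Their degree sequences are superexponential in number, and a typical one has only a bounded number of repeated pairs.

\begin{theorem}\label{thm:di}
As $n\to\infty$,
\[
D(n)\sim\frac{n^{2n-2}}{\sqrt e\;n!}\sim\frac{e^n\,n^{n-5/2}}{\sqrt{2\pi e}}\,.
\]
\end{theorem}

For labelled vertices, the link between degree vectors and forests is due to Stanley~\cite{Stanley80,Stanley91} and to Kleitman and Winston~\cite{KW}. Forests in complete and complete bipartite graphs were counted asymptotically by R\'enyi~\cite{Renyi} and Stark~\cite{Stark}. To remove the labels, we count the degree vectors fixed by each permutation as the lattice points of a smaller zonotope, as Ardila, Supina and Vindas-Mel\'endez~\cite{ASV} did for the permutahedron. The work lies in estimating these counts uniformly over the symmetric group.

Theorem~\ref{thm:bip} can also be read as a statement about the dominance order. By Lemma~\ref{lem:GR}, $B(n,n)$ counts the pairs $\lambda\preceq\mu$ of partitions that fit in an $n\times n$ box. The size of a uniformly random partition in this box obeys a local central limit theorem with variance $v_n=n^2(2n+1)/12$~\cite{Takacs}, so two independent ones have the same size with probability $(1+o(1))/(2\sqrt{\pi v_n})$. Conditionally on having the same size, they therefore satisfy $\lambda\preceq\mu$ with probability
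\[
(1+o(1))\,K(1/2)\sqrt{\frac{\pi}{24\,n}}=\frac{0.747\ldots+o(1)}{\sqrt n}\,.
\]

\section{Bigraphic Pairs and Digraph Degree Sequences}

We prove Theorems~\ref{thm:exact}, \ref{thm:bip} and~\ref{thm:di}, in that order. The letter $C$ denotes a positive constant that may change from line to line. It is absolute unless we say otherwise.

\subsection{Reducing to an integrated random walk}\label{sec:walk}

Consider words $w=w_1\cdots w_L$ whose letters are pairs $w_j=(\xi_j,\eta_j)\in\{0,1\}^2$. The \emph{walk} and the \emph{area} of $w$ are
\[
W_k:=\sum_{j=1}^k(\eta_j-\xi_j)\qquad\text{and}\qquad A_k:=\sum_{i=1}^kW_i\,,\qquad 0\le k\le L\,.
\]
Call $w$ a \emph{bridge of type $(m,n)$} if $L=m+n$ and $\sum_j\xi_j=\sum_j\eta_j=m$. Thus a word is a bridge of some type exactly when $W_L=0$. A bridge is an \emph{excursion} if $A_k\ge0$ for all $k$ and $A_L=0$. A non-empty bridge is \emph{divisible} if $L$ divides $A_L$. Our aim here is to replace the first of these conditions by the second, which is much easier to count.

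\begin{prop}\label{prop:log}
Let $\mathcal B(x,y)=\sum_{m,n\ge0}B(m,n)x^my^n$. For $(m,n)\ne(0,0)$, the number of divisible bridges of type $(m,n)$ is $(m+n)\,[x^my^n]\log\mathcal B(x,y)$.
\end{prop}

We begin by encoding the Gale--Ryser inequalities.

\begin{lemma}\label{lem:encode}
There are exactly $B(m,n)$ excursions of type $(m,n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:GR}, $B(m,n)$ counts the pairs $\lambda\preceq\mu$ of partitions with at most $m$ parts, each of size at most $n$. For any two such partitions, comparable or not, put
\[
s_i=\lambda_i+m+1-i\qquad\text{and}\qquad t_i=\mu_i+m+1-i\,,\qquad 1\le i\le m\,.
\]
Let $\xi$ and $\eta$ be the indicator functions of the sets $\{s_i\}$ and $\{t_i\}$ in $\{1,\dots,L\}$, where $L=m+n$. This is a bijection from pairs $(\lambda,\mu)$ to bridges of type $(m,n)$, and $\lambda\preceq\mu$ if and only if $s\preceq t$.

By the Hardy--Littlewood--P\'olya characterization of majorization~\cite[Chapter~4.B]{MOA}, $s\preceq t$ holds if and only if $\sum_is_i=\sum_it_i$ and
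\[
\sum_i(z-s_i)_+\le\sum_i(z-t_i)_+\qquad\text{for all real }z\,.
\]
Both sides are linear between consecutive integers and vanish for $z\le1$. Their difference is constant for $z\ge L$. So it suffices to test $z=1,\dots,L+1$. The lemma now follows from
\begin{equation}\label{eq:area}
A_k=\sum_i(k+1-t_i)_+-\sum_i(k+1-s_i)_+\,,\qquad A_L=\sum_is_i-\sum_it_i\,.\qedhere
\end{equation}
\end{proof}

For a non-empty bridge $w$ and an integer $k$, let $w^{(k)}$ be the cyclic rotation of $w$ that begins with $w_{k+1}$, indices being read modulo $L$. It is a bridge of the same type. Extend the walk and area of $w$ to all integers by $W_{k+L}=W_k$ and $A_{k+L}=A_k+A_L$. The area of $w^{(k)}$ at time $i$ is then
\begin{equation}\label{eq:rotate}
A_{k+i}-A_k-iW_k\,,
\end{equation}
and its total area is $A_L-LW_k$. In particular, rotation preserves divisibility.

\begin{lemma}\label{lem:cycle}
Every divisible bridge has a rotation that is an excursion. If $w$ is a non-empty excursion, then $w^{(k)}$ is an excursion if and only if $W_k=A_k=0$.
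\end{lemma}

\begin{proof}
Suppose that $A_L=hL$ with $h$ an integer, so that $\widetilde A_k:=A_k-hk$ has period $L$. By~\eqref{eq:rotate}, $w^{(k)}$ is an excursion if and only if $W_k=h$ and $\widetilde A$ attains its minimum at $k$. For an excursion we have $h=0$ and $\min\widetilde A=0$, which gives the second claim.

For the first claim, let $k$ be any point at which $\widetilde A$ is minimal. The increments of $\widetilde A$ on either side of $k$ satisfy $W_k-h\le0\le W_{k+1}-h$. These two integers differ by at most one, so one of them is zero. If $W_k=h$, then $w^{(k)}$ is an excursion. If $W_{k+1}=h$, then $\widetilde A_{k+1}=\widetilde A_k$ and $w^{(k+1)}$ is an excursion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Call a non-empty excursion \emph{irreducible} if there is no $0<k<L$ with $W_k=A_k=0$. A concatenation of excursions is an excursion, and types add under concatenation. Cutting at the times when $W_k=A_k=0$ shows that every excursion factors uniquely into irreducible ones. Let $\mathcal I(x,y)$ count irreducible excursions by type. By Lemma~\ref{lem:encode} we have $\mathcal B=1/(1-\mathcal I)$, and so
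\[
(x\partial_x+y\partial_y)\log\mathcal B=\big((x\partial_x+y\partial_y)\mathcal I\big)\cdot\mathcal B\,.
\]
Hence $(m+n)[x^my^n]\log\mathcal B$ counts the pairs $(w,j)$ in which $w$ is an excursion of type $(m,n)$ and $j\ge0$ is an integer smaller than the length of the first irreducible factor of $w$.

Send such a pair to the divisible bridge $u=w^{(j)}$. By the second part of Lemma~\ref{lem:cycle}, the condition on $j$ says that none of $w^{(1)},\dots,w^{(j)}$ is an excursion. In other words, $j$ is the least non-negative integer for which $u^{(-j)}$ is an excursion. By the first part of the lemma, such an integer exists for every divisible bridge $u$. The map is therefore a bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $L=m+n\ge1$. By~\eqref{eq:area}, a divisible bridge of type $(m,n)$ is an ordered pair of $m$-subsets of $\{1,\dots,L\}$ whose sums are congruent modulo $L$. By orthogonality of characters, the number of these pairs is
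\[
\frac1L\sum_{\omega^L=1}\Bigg|[z^m]\prod_{j=1}^L(1+z\omega^j)\Bigg|^2 .
\]
If $\omega$ has order $d$, the product equals $(1-(-z)^d)^{L/d}$. Its coefficient of $z^m$ has absolute value $\binom{L/d}{m/d}$ if $d\mid m$, and vanishes otherwise. For each $d\mid L$ there are $\varphi(d)$ roots of order $d$, so the count is $L\,c(m,n)$. Proposition~\ref{prop:log} completes the proof.
\end{proof}

\subsection{Comparison to a single large jump}\label{sec:jump}

Both $B(m,n)$ and the formula in Theorem~\ref{thm:bip} are symmetric in $m$ and $n$, so we may take $0<\rho\le1/2$. Put $x=\rho^2$ and $y=(1-\rho)^2$. For $u=(a,b)\in\mathbb Z_{\ge0}^2$ write $|u|=a+b$, and define
\[
\nu(u):=c(a,b)\,x^ay^b\ \text{ if }a,b\ge1,\qquad \nu(u):=0\ \text{ otherwise}.
\]
We will see in Lemma~\ref{lem:nu} that $\nu$ has finite total mass. Let $S$ be the sum of the points of a Poisson process with intensity $\nu$. Let $Y$ be independent of $S$, with $\P(Y=(a,b))=(1-x)(1-y)x^ay^b$. Since $c(a,0)=c(0,a)=1/a$, Theorem~\ref{thm:exact} shows that
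\begin{equation}\label{eq:prob}
K(\rho)=\frac{\exp\big(\sum_u\nu(u)\big)}{(1-x)(1-y)}<\infty
\qquad\text{and}\qquad
\P\big(S+Y=(m,n)\big)=\frac{B(m,n)\,x^my^n}{K(\rho)}\,.
\end{equation}
The next proposition says that $S+Y$ reaches a distant point by means of one large Poisson point.

\begin{prop}\label{prop:jump}
Let $v=(m,n)$ and $\rho=m/(m+n)$. As $m\to\infty$, uniformly in $n\ge m$,
\[
\P(S+Y=v)=(1+o(1))\,\nu(v)\,.
\]
\end{prop}

Because $\rho$ may tend to zero, the estimates have to be uniform in $\rho$. Set
\[
f(u):=\binom{a+b}{a}\rho^a(1-\rho)^b\qquad\text{and}\qquad h(\ell):=\frac{\rho^2}{(1+\rho\ell)^3}\,,
\]
and note that $h$ is decreasing, with $h(\ell/2)\le8h(\ell)$.

\begin{lemma}\label{lem:nu}
For $u=(a,b)$ with $a,b\ge1$ we have
\begin{equation}\label{eq:c}
c(a,b)=\big(1+O(1/|u|)\big)\frac1{|u|^2}\binom{a+b}{a}^2,
\quad\text{so that}\quad
\nu(u)=\big(1+O(1/|u|)\big)\frac{f(u)^2}{|u|^2}\,.
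\end{equation}
Moreover $\nu(u)\le Ch(|u|)$ and $\sum_u|u|\,\nu(u)\le C$.
\end{lemma}

\begin{proof}
Let $\ell=a+b$. To prove~\eqref{eq:c} we may assume that $a\le b$. For a common divisor $d\ge2$ of $a$ and $b$ we have $\binom{\ell/d}{a/d}^2\le\binom{\ell/d}{a/d}^d\le\binom\ell a$. The values $\varphi(d)$ sum to $\gcd(a,b)\le a$. Hence the terms with $d\ge2$ cause a relative error of at most
\[
\frac{a}{\binom\ell a}=\frac{a^2}{\ell\binom{\ell-1}{a-1}}\le\frac{a^2}{\ell\binom{2a-1}{a-1}}\le\frac C\ell\,.
\]

Next, $f(u)$ is the probability that a $\mathrm{Binomial}(\ell,\rho)$ variable equals $a$. For $a\ge1$ it is at most $\rho\ell$ by Markov's inequality. It is also at most $C(\rho\ell)^{-1/2}$, since the variance is at least $\rho\ell/2$. Thus $f(u)\le C\rho\ell(1+\rho\ell)^{-3/2}$, which gives $\nu(u)\le Ch(\ell)$. Finally, $\sum_{|u|=\ell}f(u)=1$, so
\[
\sum_u|u|\,\nu(u)\le C\sum_{\ell\ge1}\rho\,(1+\rho\ell)^{-3/2}\le C\,.\qedhere
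\]
\end{proof}

Write $q(u)=\P(S=u)$, which is zero outside $\mathbb Z_{\ge0}^2$. Differentiating the probability generating function of $S$ gives the recursion
\begin{equation}\label{eq:rec}
|u|\,q(u)=\sum_w|w|\,\nu(w)\,q(u-w)\,.
\end{equation}
We use it first to obtain an upper bound.

\begin{lemma}\label{lem:q}
For all $u\ne(0,0)$ we have $q(u)\le Ch(|u|)$.
\end{lemma}

\begin{proof}
Let $M_\ell$ be the maximum of $q(u)/h(|u|)$ over $0<|u|\le\ell$, with $M_0=0$. Apply~\eqref{eq:rec} with $|u|=\ell$. By Lemma~\ref{lem:nu} and the fact that $q$ sums to one, the terms with $|w|>\ell/2$ contribute at most $C\ell h(\ell)$. In every other non-zero term we have $\ell/2\le|u-w|<\ell$, so these terms contribute at most $CM_{\ell-1}h(\ell)$. Therefore
\[
M_\ell\le\max\big\{M_{\ell-1},\ C_0+C_0M_{\ell-1}/\ell\big\}
\]
for an absolute constant $C_0$. This bounds $M_\ell$ by an absolute constant for $\ell\le2C_0$. For larger $\ell$ it gives $M_\ell\le\max\{M_{\ell-1},2C_0\}$.
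\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Let $L=m+n$, so that $\rho L=m$. For $u=(a,b)$ put $\|u\|=a+\rho b$, and call $u\in\mathbb Z_{\ge0}^2$ \emph{small} if $\|u\|\le m^{1/4}$. Lemma~\ref{lem:nu} gives $\E\|S\|\le C$, and
\[
\E\|Y\|=\frac{x}{1-x}+\frac{\rho y}{1-y}\le C\,.
\]
So $S$ and $Y$ are small with probability $1-o(1)$.

Suppose that $\|u\|\le2m^{1/4}$. Then $|u|\le2m^{1/4}/\rho=o(L)$, and the first coordinate of $v-u$ differs from $\rho|v-u|$ by $O(m^{1/4})=o(\sqrt m)$. The local de Moivre--Laplace theorem holds uniformly as the variance tends to infinity, and here the variance is $(1+o(1))m(1-\rho)$. Together with~\eqref{eq:c} this gives, uniformly over such $u$,
\begin{equation}\label{eq:flat}
\nu(v-u)=(1+o(1))\,\nu(v)\,,\qquad\text{and}\qquad \nu(v)\asymp\frac1{mL^2}=\frac{\rho^2}{m^3}\asymp h(L)\,.
\end{equation}

We claim that $q(v')=(1+o(1))\nu(v)$, uniformly over $v'=v-u$ with $u$ small. Split the sum~\eqref{eq:rec} for $|v'|q(v')$ into three parts.
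\begin{itemize}
\item By~\eqref{eq:flat}, the terms in which $v'-w$ is small contribute $(1+o(1))L\nu(v)\,\P(S\text{ is small})$.
\item By Lemma~\ref{lem:nu}, the other terms with $|w|\ge L/4$ contribute at most $CLh(L)\,\P(S\text{ is not small})$.
\item By Lemmas~\ref{lem:nu} and~\ref{lem:q}, the terms with $|w|<L/4$ contribute at most $Ch(L)$.
\end{itemize}
The last two contributions are $o(L\nu(v))$, and $|v'|=(1+o(1))L$. This proves the claim.

Now write $\P(S+Y=v)=\sum_u\P(Y=u)\,q(v-u)$. By the claim, the small $u$ contribute $(1+o(1))\nu(v)$. By Lemma~\ref{lem:q}, the other $u$ with $|u|\le L/2$ contribute at most $Ch(L)\,\P(Y\text{ is not small})=o(\nu(v))$. For $u\ne v$ the same lemma gives $q(v-u)\le C\rho^2$, and
\[
\P(|Y|>L/2)\le x^{L/4}+y^{L/4}\le2e^{-m/2}.
\]
The term $u=v$ is at most $x^m\le\rho^24^{1-m}$. So the terms with $|u|>L/2$ contribute $O(\rho^2e^{-m/2})$, which is $o(\nu(v))$ by~\eqref{eq:flat}.
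\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Equation~\eqref{eq:prob} shows that $K(\rho)$ is finite. With Proposition~\ref{prop:jump} it gives $B(m,n)=(1+o(1))K(\rho)\,c(m,n)$ for $\rho=m/(m+n)$, and the first assertion follows from~\eqref{eq:c}. For $m=n$ we have $\binom{2n}{n}^2/(2n)^2\sim16^n/(4\pi n^3)$. The value of $K(1/2)$ comes from Theorem~\ref{thm:exact} and Vandermonde's identity, which yields
\[
\sum_{a+b=L}c(a,b)=\frac1{L^2}\sum_{d\mid L}\varphi(d)\binom{2L/d}{L/d}\,.\qedhere
\]
\end{proof}

\subsection{From digraphs to weighted forests}\label{sec:digraphs}

The \emph{degree vector} of a digraph on $\{1,\dots,n\}$ lists the pairs (out-degree, in-degree) in the order of the vertices. Degree sequences are the orbits of degree vectors under the symmetric group $\mathfrak S_n$. Let $\Fix(\sigma)$ be the number of degree vectors fixed by $\sigma$. Burnside's lemma gives
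\begin{equation}\label{eq:burnside}
D(n)=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\Fix(\sigma)\,,
\end{equation}
and Theorem~\ref{thm:di} will follow from two estimates on the summands.

\begin{prop}\label{prop:fix}
Suppose that $\sigma\in\mathfrak S_n$ has $k=n-r$ cycles. Then $\Fix(\sigma)\le C4^rn^{2k-2}$. If $r$ is fixed and $n\to\infty$, then uniformly in $\sigma$
\[
\Fix(\sigma)=(e^{-1}+o(1))\,n^{2k-2}.
\]
\end{prop}

We count the fixed vectors with Stanley's formula for zonotopes.

\begin{lemma}[Stanley~\cite{Stanley80,Stanley91}]\label{lem:stanley}
Let $g_1,\dots,g_N\in\mathbb Z^d$. The number of integer points in $\{\sum_it_ig_i:0\le t_i\le1\}$ is $\sum_X\gamma(X)$. Here $X$ runs over the linearly independent subfamilies of $g_1,\dots,g_N$, and $\gamma(X)$ is the greatest common divisor of the maximal minors of the matrix with columns $X$, with $\gamma(\emptyset)=1$.
\end{lemma}

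Let $\ell_1,\dots,\ell_k$ be the cycle lengths of $\sigma$. Form a weighted bipartite graph on
\[
V=\{1,\dots,k\}\cup\{1',\dots,k'\}
\]
as follows. The vertices $i$ and $i'$ both have weight $\ell_i=\ell_{i'}$. The edge $ij'$ has weight $w_{ij'}=\ell_i\ell_j$ if $i\ne j$, and $w_{ii'}=\ell_i^2-\ell_i$; edges of weight zero are omitted. A set $U\subseteq V$ has \emph{size} $(\alpha,\beta)$ if it has $\alpha$ vertices on the left and $\beta$ on the right. It has \emph{weight} $(a,b)$ if these two parts have total weights $a$ and $b$. Note that $\alpha\le a\le\alpha+r$ and $\beta\le b\le\beta+r$. Define
\[
\tau(U):=\frac{1}{\prod_{u\in U}\ell_u}\sum_T\prod_{e\in T}w_e\,,\qquad
\Phi(U):=\frac{1}{\prod_{u\in U}\ell_u}\sum_F\ \prod_{e\in F}w_e\prod_{Q}\gcd(\ell_u:u\in Q)\,.
\]
Here $T$ runs over the spanning trees and $F$ over the spanning forests of the graph induced on $U$, and $Q$ runs over the components of $F$. We set $\Phi(\emptyset)=1$.

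\begin{lemma}\label{lem:forest}
We have $\Fix(\sigma)=\Phi(V)$.
\end{lemma}

\begin{proof}
By the integrality of network flows, an integer vector is a degree vector if and only if it lists the row and column sums of a real $n\times n$ matrix with entries in $[0,1]$ and zero diagonal. The vector is fixed by $\sigma$ if and only if it is constant on each cycle. In that case we record it as a point of $\mathbb Z^V$, with out-degrees on the left and in-degrees on the right.

The block of the matrix indexed by the $i$th and $j$th cycles has $w_{ij'}$ off-diagonal positions. There are $w_{ij'}/\ell_i$ of them in each of its rows, and $w_{ij'}/\ell_j$ in each of its columns. If the line sums are constant on cycles, they do not change when the off-diagonal entries of every block are replaced by their average. Hence $\Fix(\sigma)$ counts the integer points of the zonotope generated by the integer vectors
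\[
w_{ij'}\big(\mathbf e_i/\ell_i+\mathbf e_{j'}/\ell_j\big),
\]
where $(\mathbf e_u)_{u\in V}$ is the standard basis.

Up to a scaling of rows and columns, these vectors form the incidence matrix of a bipartite graph. So their linearly independent subfamilies are the forests. For a tree $T$ on a vertex set $Q$, the minor on the rows $Q\setminus\{v\}$ equals $\pm\ell_v\prod_{e\in T}w_e/\prod_{u\in Q}\ell_u$. A non-zero maximal minor of a forest is a product of such minors, with one vertex $v$ chosen freely in each component. The result now follows from Lemma~\ref{lem:stanley}.
\end{proof}

To evaluate $\tau(U)$, consider the operator
\[
(Mg)(u)=\frac1{\ell_u}\sum_{v\in U}w_{uv}\big(g(u)-g(v)\big)
\]
on $\mathbb R^U$. It is self-adjoint for the inner product with weights $\ell_u$, and it annihilates constants. Let $\det'M$ be its determinant on the orthogonal complement of the constants. Applying the matrix-tree theorem to the linear coefficient of the characteristic polynomial of $M$ gives
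\begin{equation}\label{eq:mtt}
\tau(U)=\frac{\det'M}{a+b}\,.
\end{equation}
Let $M_0$ and $\tau_0$ be the same objects for the \emph{complete weights}, in which every edge $uv$ between the two sides has weight $\ell_u\ell_v$. Suppose that $\alpha,\beta\ge1$. Then $M_0$ acts as $b$ on mean-zero functions supported on the left, and as $a$ on those supported on the right. Its two remaining eigenvalues are $0$ and $a+b$. Thus
\begin{equation}\label{eq:complete}
\tau_0(U)=b^{\alpha-1}a^{\beta-1}.
\end{equation}
This formula for trees yields a bound on forests of the correct order.

\begin{lemma}\label{lem:upper}
If $U$ has size $(\alpha,\beta)$ and weight $(a,b)$, then
\[
\Phi(U)\le4^{r+1}\,\frac{(b+2)^\alpha(a+2)^\beta}{(a+1)(b+1)}\,.
\]
\end{lemma}

\begin{proof}
We may assume that $U$ is non-empty. Since $\ell\le2^{\ell-1}$, the product of greatest common divisors in the definition of $\Phi(U)$ is at most $\prod_{u\in V}\ell_u\le4^r$. Passing to the complete weights can only increase the remaining sum.

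Add one new vertex of weight $2$ to each side, still with complete weights. By~\eqref{eq:complete}, the products of edge weights over the spanning trees of the enlarged graph sum to
\[
4(b+2)^\alpha(a+2)^\beta\prod_{u\in U}\ell_u\,.
\]
Group these trees by the forest $F$ that they induce on $U$. Suppose that the components of $F$ have weights $(a_i,b_i)$, and put $s_i=a_i+b_i$. In a tree that extends $F$, the two new vertices are joined either directly or through exactly one component. Every other component is attached to them by exactly one edge. So the possible sets of additional edges have total weight
\[
E(F)=\Big(4+\sum_i\frac{2a_ib_i}{s_i}\Big)\prod_i2s_i\,.
\]
It suffices to show that $E(F)\ge(a+1)(b+1)$ for every $F$.

Let $s_1$ be the largest of the $s_i$, and put $s=a+b$ and $z=s-s_1$. We use the fact that a product of numbers, each at least $2$, is at least their sum. If $z\le s_1$, then
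\[
E(F)\ge(z+1)(8s_1+4a_1b_1)\ge(a_1+z+1)(b_1+z+1)\ge(a+1)(b+1)\,.
\]
If $z>s_1$, then $s\ge3$ and the components can be divided into two groups, each of total weight at least $s/3$. In this case $E(F)\ge4(2s/3)^2\ge(s/2+1)^2\ge(a+1)(b+1)$.
\end{proof}

The main contribution to $\Phi(V)$ comes from forests with one giant tree. For that tree we must account for the reduced weights $w_{ii'}$, which reflect the absence of loops.

\begin{lemma}\label{lem:giant}
Fix $r$ and $R$. Let $U\subseteq V$ have size $(\alpha,\beta)$ and weight $(a,b)$, with $\alpha+\beta\le R$. Then, uniformly as $n\to\infty$,
\[
\tau(V\setminus U)=(1+o(1))\,e^{-2-a-b}\,n^{2k-2-\alpha-\beta}.
\]
\end{lemma}

\begin{proof}
The set $V\setminus U$ has weight $(\bar a,\bar b)=(n-a,n-b)$. By~\eqref{eq:complete},
\[
\tau_0(V\setminus U)=(n-b)^{k-\alpha-1}(n-a)^{k-\beta-1}=(1+o(1))\,e^{-a-b}\,n^{2k-2-\alpha-\beta}.
\]
In view of~\eqref{eq:mtt}, we must show that the operators on $V\setminus U$ satisfy $\det'M/\det'M_0\to e^{-2}$.

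Let $I$ be the set of indices $i$ such that neither $i$ nor $i'$ lies in $U$, so that $|I|=n-O(1)$. The difference $N=M_0-M$ is given by
\[
(Ng)(i)=-(Ng)(i')=g(i)-g(i')\qquad\text{for }i\in I,
\]
with $Ng=0$ elsewhere. Its norm is at most $2$. Let $H$ be the space of functions that are supported on $\{i,i':i\in I\}$ and have weighted mean zero on each side. Both $M_0$ and $N$ preserve $H$. On $H$, the operators $M_0$ and $M$ are direct sums of $|I|-1$ copies of
\[
\begin{pmatrix}\bar b&0\\0&\bar a\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\bar b-1&1\\1&\bar a-1\end{pmatrix}
\]
respectively. The ratio of their determinants on $H$ is $(1-1/\bar a-1/\bar b)^{|I|-1}=e^{-2}+o(1)$.

The functions orthogonal both to $H$ and to the constants form a space of bounded dimension, which both operators preserve. On this space the eigenvalues of $M_0$ are at least $\min\{\bar a,\bar b\}$. By Weyl's inequality those of $M$ differ from them by at most $2$. The ratio of determinants there is therefore $1+O(1/n)$.
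\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fix}]
Lemmas~\ref{lem:forest} and~\ref{lem:upper} give
\[
\Fix(\sigma)\le4^{r+1}(n+2)^{2k}/n^2\le4^{r+1}e^4n^{2k-2},
\]
which is the first assertion. From now on $r$ is fixed, and constants may depend on $r$. Fix also an integer $R\ge1$. Write $\Phi(V)=\Phi_1+\Phi_2$, where $\Phi_1$ is the contribution of the forests having a component that misses at most $R$ vertices of $V$.

For large $n$ such a component is unique, and it contains a vertex of weight one. Hence
\[
\Phi_1=\sum_{|U|\le R}\Phi(U)\,\tau(V\setminus U)\,.
\]
There are $(1+o(1))n^{\alpha+\beta}/(\alpha!\,\beta!)$ sets $U$ of size $(\alpha,\beta)$, and $\Phi(U)$ is bounded in terms of $r$ and $R$. All but a proportion $o(1)$ of these sets consist of vertices of weight one and contain no pair $\{i,i'\}$. For those, $\Phi(U)$ is the number $F_{\alpha,\beta}$ of spanning forests of the complete bipartite graph $K_{\alpha,\beta}$. So Lemma~\ref{lem:giant} gives
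\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{\Phi_1}{n^{2k-2}}=e^{-2}\sum_{\alpha+\beta\le R}\frac{F_{\alpha,\beta}\,e^{-\alpha-\beta}}{\alpha!\,\beta!}\,.
\end{equation}
As $R\to\infty$, the sum increases to the exponential generating function of properly two-coloured labelled forests, evaluated at $1/e$. There are $s^{s-2}$ trees on $s$ labelled vertices, each with two proper colourings. By the classical identity $\sum_{s\ge1}s^{s-2}e^{-s}/s!=1/2$, the sum tends to $e$. Thus the right side of~\eqref{eq:main} tends to $e^{-1}$.

It remains to bound $\Phi_2$. Let $P_\lambda(j)=e^{-\lambda}\lambda^j/j!$. Stirling's formula and the inequality $j\log(j/\lambda)-j+\lambda\ge(j-\lambda)^2/(2\max\{j,\lambda\})$ show that
\[
P_\lambda(j)\le(j+1)^{-1/2}\exp\left(-\frac{(j-\lambda)^2}{2\max\{j,\lambda\}}\right).
\]
Let $U$ be any set of size $(\alpha,\beta)$, and put $s=\alpha+\beta$ and $t=r+2$. By Lemma~\ref{lem:upper},
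\begin{align*}
\frac{\Phi(U)}{\alpha!\,\beta!\,e^{s}}
&\le C\,\frac{P_{\beta+t}(\alpha)\,P_{\alpha+t}(\beta)}{(\alpha+1)(\beta+1)}
\le C\,\frac{\exp\big(-(\alpha-\beta)^2/(s+t)\big)}{(\alpha+1)^{3/2}(\beta+1)^{3/2}}\\
&\le\frac{C}{(s+1)^3}\exp\left(-\frac{(\alpha-\beta)^2}{2(s+t)}\right)=:\psi(\alpha,\beta)\,.
\end{align*}
For the last inequality, note that either $\alpha,\beta\ge s/4$ or $|\alpha-\beta|>s/2$. Observe that $\sum_{\alpha+\beta=s}\psi(\alpha,\beta)\le C(s+1)^{-5/2}$.

Take $n$ so large that $R<2k/3$. Then every forest counted by $\Phi_2$ has a union of components $U$ with $R<|U|\le k$. Indeed, if some component has at least $k$ vertices, we take its complement. Otherwise we divide the components into two groups of at least $2k/3$ vertices each, and take the smaller group. Consequently
\begin{align*}
\Phi_2\le\sum_{R<|U|\le k}\Phi(U)\,\Phi(V\setminus U)
&\le k!^2e^{2k}\sum_{R<\alpha+\beta\le k}\psi(\alpha,\beta)\,\psi(k-\alpha,k-\beta)\\
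&\le Ck^{2k+1}\cdot k^{-3}\sum_{s>R}s^{-5/2}\le CR^{-3/2}\,n^{2k-2},
\end{align*}
with $C$ independent of $R$. Letting $n\to\infty$ and then $R\to\infty$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:di}]
The number of permutations in $\mathfrak S_n$ with $n-r$ cycles is the $r$th elementary symmetric function of $1,2,\dots,n-1$. It is at most $\binom n2^r/r!$, and it is asymptotic to $n^{2r}/(2^rr!)$ when $r$ is fixed. Group the terms of~\eqref{eq:burnside} according to $r$. By Proposition~\ref{prop:fix}, the $r$th group contributes at most $C2^r/r!$ to $n!\,D(n)/n^{2n-2}$, and for fixed $r$ its contribution converges to $e^{-1}/(2^rr!)$. By dominated convergence,
\[
\lim_{n\to\infty}\frac{n!\,D(n)}{n^{2n-2}}=e^{-1}\sum_{r\ge0}\frac1{2^rr!}=e^{-1/2}.
\]
The second form of the result follows from Stirling's formula.
\end{proof}

\section{Open Problems}

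The rotations in Section~\ref{sec:walk} preserve $m$ and $n$ but change the number of edges, so Theorem~\ref{thm:exact} does not keep track of it.

\begin{problem}
Fix $0<\theta<1$. Find the asymptotic number of bigraphic pairs on $n+n$ vertices with exactly $\lfloor\theta n^2\rfloor$ edges.
\end{problem}

A bigraphic pair records the side on which each degree lies. Many pairs become indistinguishable once this information is dropped.

\begin{problem}
How many multisets of $n$ integers occur as the degrees of a bipartite graph on $n$ vertices?
\end{problem}

Finally, Lemma~\ref{lem:forest} relies on the integrality of flows, which is no longer available when opposite arcs are forbidden.

\begin{question}
What is the asymptotic number of degree sequences of oriented graphs on $n$ vertices?
\end{question}

\end{document}
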